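\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}

\title{\bf $\Delta+O(1)$ Colors Suffice for Twin Edge Colorings over Every Abelian Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A twin coloring of a graph over an abelian group $A$ is a proper coloring of its edges by elements of $A$ in which the sums of the colors at adjacent vertices are different. We show that, for an absolute constant $C$, a graph with maximum degree $\Delta$ and no isolated edge has a twin coloring over every finite abelian group of order at least $\Delta+C$. This establishes conjectures of Andrews et al.\ and of Cichacz and Przyby{\l}o up to an additive constant. The best previous bound in terms of $\Delta$, even for cyclic groups, was $4\Delta-3$.
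\end{abstract}

\noindent {\sc AMS Subject Classification:} 05C15, 05C78, 05D40\\
{\sc Keywords:} twin chromatic index, group twin chromatic index, neighbor sum distinguishing edge coloring.

\section{Introduction}

Graphs are finite, and simple unless they are called multigraphs. Let $A$ be a finite abelian group. Given a partial coloring $c$ of the edges of $G$ by elements of $A$, the {\sf sum} $s(v)$ of a vertex $v$ is the sum of the colors on the edges at $v$. A {\sf twin coloring} over $A$ is a proper coloring of all the edges such that $s(u)\ne s(v)$ for every edge $uv$. Such a coloring can exist only if $G$ has no isolated edge and $|A|\ge\Delta=\Delta(G)$.

The {\sf twin chromatic index} $\chi'_t(G)$ is the least $k\ge2$ such that $G$ has a twin coloring over $\mathbb Z_k$. It was introduced by Andrews, Helenius, Johnston, VerWys and Zhang, who proposed the following.

\begin{conj}[\cite{AHJVZ}]\label{c1}
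If $G$ is connected, has at least three vertices and is not $C_5$, then $\chi'_t(G)\le\Delta+2$.
\end{conj}

Johnston~\cite{Johnston} proved that $\chi'_t(G)\le4\Delta-3$. Cichacz and Przyby{\l}o defined the {\sf group twin chromatic index} $\chi'_g(G)$ as the least $k\ge2$ such that $G$ has a twin coloring over every abelian group of order $k$. They found trees with $\chi'_g=\Delta+3$ and conjectured that nothing worse occurs.

\begin{conj}[\cite{CP}]\label{c2}
If $G$ has no isolated edge, then $\chi'_g(G)\le\Delta+3$.
\end{conj}

They verified this for trees and obtained the strongest general bound known to us. Here ${\rm col}(G)$ is the degeneracy of $G$ plus one, so for regular graphs the bound is again $4\Delta-3$.

\begin{known}[\cite{CP}]
If $G$ is connected and has at least three vertices, then $\chi'_g(G)\le2(\Delta+{\rm col}(G))-5$.
\end{known}

More is known about two weaker requirements on a proper edge coloring. To give adjacent vertices different \emph{sets} of colors, $\Delta+300$ colors suffice for large $\Delta$ by a theorem of Hatami~\cite{Hatami}; Joret and Lochet~\cite{JL} lowered the constant to $19$. To give them different \emph{integer} sums, as in~\cite{Flandrin}, the first $\Delta+O(\Delta^{1/2})$ positive integers suffice by a theorem of Przyby{\l}o~\cite{Prz}. Twin colorings have an additional difficulty. Only $|A|$ sums are available, so the sums must form a proper vertex coloring with $|A|$ colors, and on a large clique almost every element of $A$ has to occur exactly once. Our result is the following.

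\begin{theorem}\label{main}
There is an absolute constant $C$ such that every graph $G$ with no isolated edge has a twin coloring over every finite abelian group of order at least $\Delta(G)+C$. In particular, $\chi'_t(G)\le\chi'_g(G)\le\Delta(G)+C$.
\end{theorem}

Thus both indices are determined up to an additive constant. Reading $\mathbb Z_k$ as $\{1,\dots,k\}$ gives the same bound for integer sums. Our $C$ is very large, and the exact constants in Conjectures~\ref{c1} and~\ref{c2} remain open.

From~\cite{Hatami} we take the technique of recoloring a bounded-degree subgraph of a Vizing coloring with a constant number of extra colors, and the separate treatment of vertices of low degree. Correcting sums along forward edges, with several values reserved for one vertex, goes back to~\cite{KKP}. Kempe changes were used to balance color sets in~\cite{BKLS}. Lemma~\ref{perm} adapts the witness arguments of~\cite{MT,HS}, with weights that depend on the defects a step creates, as in~\cite{AIS}. The gadgets in Lemma~\ref{clique} are absorbers in the spirit of~\cite{RRS}. We quote four results.

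\begin{known}[Vizing; see \cite{SSTF}, Chapter 2]\label{vizing}
A graph of maximum degree $\Delta$ has a proper edge coloring with $\Delta+1$ colors. Moreover, let $F$ be a loopless multigraph of maximum degree at most $q$, and let $e$ be an edge at a vertex $x$. Suppose that $\deg(y)+m(x,y)\le q$ for every neighbor $y$ of $x$, where $m(x,y)$ is the number of edges joining $x$ and $y$. If $F-e$ has a proper edge coloring with $q$ colors, then so does $F$.
\end{known}

\begin{known}[Kelly and Postle \cite{KP}]\label{reed}
Let $F$ have sufficiently large maximum degree, and let $\omega(v)$ be the order of a largest clique containing $v$. If every vertex $v$ has a list of size at least
\[
\max\Big\{\omega(v)+\log^{10}\Delta(F),\ \tfrac{329}{330}(\deg(v)+1)+\tfrac1{330}\omega(v)\Big\},
\]
then $F$ has a proper vertex coloring from these lists.
\end{known}

By adding a disjoint star $K_{1,k}$, we see that for large $k$ a graph with maximum degree at most $k$ and clique number at most $0.99k$ can be colored from any lists of size $(1-10^{-5})k$.

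\begin{known}[Haxell \cite{Haxell}]\label{haxell}
If the vertices of a graph of maximum degree at most $D$ are partitioned into classes of size at least $2D>0$, then some independent set meets every class.
\end{known}

\begin{known}[Lenstra, Shmoys and Tardos \cite{LST}]\label{lst}
Suppose that each job has size at most $p$ and a set of permitted machines. If the jobs can be split among their permitted machines so that all loads are at most $t$, then they can be assigned whole to permitted machines so that all loads are at most $t+p$.
\end{known}

We also use the Local Lemma and the inequalities of Chernoff, Hoeffding and Janson (see~\cite{AS}). Hoeffding's inequality says that a sum of independent variables with ranges of lengths $c_i$ deviates from its mean by at least $t$ with probability at most $2\exp(-2t^2/\sum c_i^2)$. Janson's inequality concerns a family of subsets of a set whose elements are kept independently. The probability that no member is kept whole is at most $e^{-\lambda+\lambda'}$, where $\lambda$ is the expected number of members kept and $\lambda'$ is the expected number of intersecting pairs of members kept.

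Throughout, $k=|A|$ is large and logarithms are natural. An event is {\sf rare} if its probability is at most $\exp(-k^{0.01})$. By the Local Lemma, rare events determined by independent trials can all be avoided if each shares trials with at most $k^{10}$ others.

\section{Proof of Theorem~\ref{main}}

Put $J(\gamma)=\lceil240/\gamma^2\rceil$ and
\[
J_0=J(10^{-3}),\quad \eps=10^{-5},\quad \psi=9J_0+\frac{16}{\eps}+5,\quad \mu=\frac{\eps}{4\psi},\quad \beta=10^{-5}\mu .
\]
A {\sf kit} is a $3\times3$ array of nine different colors. Set aside four disjoint subsets $Z_1,\dots,Z_4$ of $A$. The sets $Z_1$, $Z_2$ and $Z_4$ have sizes $5$, $16/\eps+4$ and $9J_0+28$, and $Z_3$ consists of $J_0/\mu+J(\beta^3/7)$ disjoint kits. The other colors are {\sf ordinary}. They form a set $P$ of size $q$, and $k-q$ is an absolute constant.

We show that $G$ has a twin coloring whenever $\Delta<q$ and $k$ is at least a large constant $k_0$. Theorem~\ref{main} then follows with $C=\max\{k_0,k-q+1\}$. There are five steps.

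\begin{itemize}
\item The first step classifies the vertices and constructs a coloring with well distributed color sets.
\item The second step gives prescribed sums to a set $T$ that contains all vertices of high degree outside certain large cliques.
\item The third step permutes colors at vertices of $T$, which preserves their sums, in order to repair vertices of low degree.
\item The fourth step deals with the large cliques.
\item The fifth step colors the remaining edges greedily.
\end{itemize}

\subsection{First Step}

Let $H$ be the set of vertices of degree at least $k/5$. Fix a maximal family $\cK$ of disjoint cliques of order $\lceil0.99k\rceil$. These lie in $H$, and we let $T_0$ be the rest of $H$. A component of $G-H$ is {\sf large} if it has at least three vertices. Let $M$ be the set of vertices of degree at least $\beta k$ in the other components of $G-H$, and put $T=T_0\cup M$. The clique number of $G[T]$ is less than $0.99k$.

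The components of $G-H-M$ other than the large ones are called {\sf units}. A unit is a {\sf single} (one vertex) or a {\sf pair} (two adjacent vertices), and its vertices have degree less than $\beta k$. All outside neighbors of a pair lie in $H$.

Start with $Y=T_0$. As long as some $v\in Y$ has fewer than $\mu k$ edges to units that have another neighbor in $Y$, remove $v$ from $Y$. From now on $Y$ is the final set. A unit is {\sf shared} if it has at least two neighbors in $Y$. Every other unit with a neighbor in $T_0$ has an {\sf owner}: its neighbor in $Y$ if there is one, and otherwise its neighbor in $T_0$ that was removed last. An edge between a unit $U$ and a vertex $v\notin U$ is
\begin{itemize}
\item {\sf shared}, if $U$ is shared and $v\in Y$;
\item {\sf private}, if $v$ owns $U$;
\item {\sf idle}, otherwise.
\end{itemize}
Each $v\in Y$ has $m_v\ge\mu k$ shared edges and no idle edge. Each $v\in T_0\setminus Y$ has fewer than $\mu k$ idle edges, since each of them goes to a unit that had another neighbor in $Y$ when $v$ was removed. A vertex of $M$ has at most one edge to a unit, and that edge is idle.

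Obtain $G'$ from $G$ as follows. Delete the edges inside pairs and inside large components. Then detach every shared edge from its unit, giving it a new end of degree one. The degrees of the vertices of $H\cup M$ do not change.

We first show how to balance color sets. Write $S(v)$ for the set of colors at $v$.

\begin{lemma}\label{balance}
Let $F$ be a loopless multigraph that has a proper edge coloring with colors in $P$. Consider a family of functions $\varphi:V(F)\times P\to\mathbb R$, each satisfying $\sum\varphi^2\le k$ and vanishing outside $W_\varphi\times P$, where $|W_\varphi|\le k$. If every vertex lies in at most $k^3$ of the sets $W_\varphi$, then $F$ has a proper edge coloring with colors in $P$ such that, for every $\varphi$,
\[
\Big|\sum_v\sum_{a\in S(v)}\varphi(v,a)-\sum_v\frac{\deg(v)}q\sum_{a\in P}\varphi(v,a)\Big|\le k^{2/3}.
\]
\end{lemma}

\begin{proof}
For an involution $\iota$ of $P$, let $N_\iota$ be the orthogonal projection $x\mapsto(x+x\circ\iota)/2$ on $\mathbb R^P$. Let $\Pi$ be the projection onto the constants. If $\iota$ is a uniformly random involution with at most one fixed point and $\Pi x=0$, then
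\[
{\bf E}\|N_\iota x\|^2={\bf E}\langle x,N_\iota x\rangle\le\Big(\frac12+\frac1{2q}\Big)\|x\|^2\le\frac23\|x\|^2.
\]
Let $r=\lceil20\log k\rceil$. For independent $\iota_1,\dots,\iota_r$, the expected squared Frobenius norm of $N_{\iota_r}\cdots N_{\iota_1}-\Pi$ is at most $q(2/3)^r$. Fix a choice for which this operator has norm at most $k^{-3}$.

We change the coloring in $r$ rounds. Let $x_i\in\{0,1\}^{V(F)\times P}$ record the color sets after round $i$, and put $\varphi_i=N_{\iota_{i+1}}\cdots N_{\iota_r}\varphi$, where the operators act on the second coordinate. In round $i$, for each transposition $(a\,b)$ of $\iota_i$, exchange $a$ and $b$ on each maximal $ab$-path independently with probability $1/2$. Then ${\bf E}x_i=N_{\iota_i}x_{i-1}$, so ${\bf E}\langle\varphi_i,x_i\rangle=\langle\varphi_{i-1},x_{i-1}\rangle$.

An exchange affects color sets only at the two ends of its path. It changes four coordinates of $x_i$, and different paths change different coordinates. The squared ranges of the contributions to $\langle\varphi_i,x_i\rangle$ therefore add up to at most $4\|\varphi_i\|^2\le4k$. By Hoeffding's inequality, a deviation greater than $k^{0.6}$ is rare. Each such event depends on at most $k^2$ paths, and each path affects at most $2k^3$ events, so we can avoid them all.

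After $r$ rounds we have $|\langle\varphi,x_r\rangle-\langle\varphi_0,x_0\rangle|\le rk^{0.6}$. Also $|\langle\varphi_0,x_0\rangle-\langle\Pi\varphi,x_0\rangle|\le k^{-3}\cdot\sqrt k\cdot k$. The lemma follows.
\end{proof}

\begin{lemma}\label{initial}
The graph $G'$ has a proper edge coloring $c$ with colors in $P\cup Z_1$ such that:
\begin{enumerate}
\item[$(a)$] The two vertices of each pair that is not shared have different sums.
\item[$(b)$] For $v\in T$, the set $S$ of ordinary colors at $v$ has size at least $\deg(v)-5$. For each $g\in A$, it has at least $|S|^3/(6k)-k^{5/3}$ three-element subsets with sum $g$.
\item[$(c)$] For $v\in Y$ and $a\in A$, at most $2\beta m_v$ shared edges $vw$ of $G$ are such that $a$ appears on an idle edge at $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each pair that is not shared, choose a {\sf representative} $w$ with $\deg_{G'}(w)\ge1$. This is possible since $G$ has no isolated edge. Regard $w$ as a job of size $\deg_{G'}(w)$ whose permitted machines are its neighbors in $G'$. Splitting every job equally gives loads at most $\Delta$. By Theorem~\ref{lst} we can assign each representative to a neighbor so that all loads are at most $(1+\beta)k$.

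Divide the representatives assigned to each vertex into at most five groups, each of total size at most $k/3$. (Close a group as soon as its size reaches $k/4$.) Identify each group to a single vertex, and call the resulting multigraph $G''$. All neighbors of the merged vertices lie in $H$.

Color the edges of $G''$ that avoid the merged vertices with $P$, using Theorem~\ref{vizing}. Add the other edges one at a time by the second part of that theorem, with $x$ the end in $H$. This is allowed because $\deg(y)+m(x,y)\le\max\{\Delta+1,2k/3\}\le q$ for every neighbor $y$ of $x$.

Now apply Lemma~\ref{balance} to $G''$ with two kinds of functions. For $v\in T$ and each nontrivial character $\chi$ of $A$, take the real and imaginary parts of $\chi$ on $\{v\}\times P$. For $v\in Y$ and $a\in P$, take the indicator of $\{(w,a):vw\text{ is a shared edge of }G\}$. The second kind bounds the count in $(c)$ by $m_v\beta k/q+k^{2/3}\le2\beta m_v$.

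Separate the groups again. Let $w_1,\dots,w_j$ be a group assigned to $v$. Each color on $vw_1,\dots,vw_j$ is absent from all other edges at $w_1,\dots,w_j$. Give this group one color of $Z_1$, with different colors for different groups at $v$, so that it has $j+1$ colors in all. For each $i$, exactly one color of $A$ on $vw_i$ would make the two sums in the pair of $w_i$ equal. We can therefore redistribute the $j+1$ colors greedily, avoiding these values. Only one edge at each pair is involved, so this gives $(a)$. The coloring stays proper, shared units are unaffected, and each vertex of $T$ loses at most five ordinary colors and gains none.

For $(b)$, note that $|\sum_{a\in P}\chi(a)|\le k-q$. Hence $\widehat S(\chi)=\sum_{a\in S}\chi(a)$ has modulus at most $3k^{2/3}$ for nontrivial $\chi$. By Parseval's identity, the number of ordered triples in $S^3$ with sum $g$ is
\[
\frac1k\sum_\chi\widehat S(\chi)^3\,\overline{\chi(g)}\ \ge\ \frac{|S|^3}k-3k^{2/3}|S|.
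\]
At most $3k$ of them have a repeated entry, and $(b)$ follows.
\end{proof}

\subsection{Second Step}

A {\sf triple} at $v$ is a set of three edges at $v$. Its {\sf sum} is the sum of their colors, and its {\sf ends} are their other endpoints. In a proper coloring, two triples at $v$ with the same sum have at most one common edge. Thus an edge lies in at most $k/2$ triples at $v$ with a given sum.

The next lemma sets the sums of all but a sparse set of vertices, and keeps private edges in reserve for that set. It will be used again in the fourth step.

\begin{lemma}\label{layers}
Fix $\gamma>0$ and let $k$ be large. Let $F$ be a graph of maximum degree at most $k$ with a proper edge coloring over $A$, and let $X\subseteq V(F)$. For $v\in X$ and $g\in A$, let $\cT(v,g)$ be a family of at least $\gamma_vk^2$ triples at $v$ with sum $g$, where $\gamma_v\ge\gamma$. Call these triples {\sf admissible}. Then there are a set $R\subseteq X$ of {\sf roots} and vertex-disjoint stars, one centered at each root, whose leaves we call {\sf helpers}, such that:
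\begin{enumerate}
\item[$(a)$] Every vertex has at most $k^{0.96}$ neighbors that are roots or helpers.
\item[$(b)$] For $r\in R$ and $g\in A$, the star at $r$ contains more than $\log^2k$ disjoint members of $\cT(r,g)$.
\item[$(c)$] Take disjoint kits whose colors do not appear on $F$. Suppose that each $v\in X\setminus R$ is given $J(\gamma_v)$ of these kits, at most $\log^2k$ {\sf banned} edges, and an element $b(v)\in A$. Then each $v\in X\setminus R$ can pick an admissible triple at $v$, containing no star edge and no edge banned at $v$, and recolor it with the first or second row of one of its kits. This can be done so that the picked triples are disjoint, the coloring stays proper, and $s(v)$ changes by exactly $b(v)$ for every $v\in X\setminus R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=\lceil0.4\log_2k\rceil$. Give each vertex of $F$ independently a {\sf level} $i\in\{0,\dots,L\}$, with probability $p_i=2^{-i-1}$ for $i<L$ and $p_L=2^{-L}$. All $p_i$ are at least $k^{-0.4}/2$. We claim that the levels can be chosen so that, for every $i$,
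\begin{enumerate}
\item[(i)] every vertex has at most $2p_ik$ neighbors of level $i$;
\item[(ii)] every $\cT(v,g)$ contains at least $\gamma_v^2p_ik/9$ disjoint triples with all ends of level $i$.
\end{enumerate}
By Chernoff's bound, a failure of (i) at a given vertex is rare. For (ii), fix $v,g,i$ and write $p=p_i$. Call an edge at $v$ {\sf popular} if it lies in at least $\gamma_vk$ members of $\cT(v,g)$. There are at least $(3\gamma_vk^2-\gamma_vk^2)/(k/2)=4\gamma_vk$ popular edges. For an edge $e$ at $v$, the number $n_e$ of members that contain $e$ and have their other two ends of level $i$ is binomial. Since $p^2k\ge k^{0.2}/4$, outside a rare event the following hold: at least $2\gamma_vpk$ popular edges lead to level $i$; $n_e\ge\gamma_vp^2k/2$ for popular $e$; and $n_e\le p^2k$ for all $e$. Then at least $\gamma_v^2p^3k^2/3$ members have all ends of level $i$, and each meets at most $3p^2k$ of them. A greedy choice gives (ii). Each event depends only on the levels in one neighborhood, so the Local Lemma proves the claim.

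Let $R$ be the set of vertices of $X$ of level $L$. Every vertex has at most $2k^{0.6}$ neighbors in $R$. Independently, each $y\notin R$ selects at most one pair $(r,j)$ with $r\in R\cap N(y)$ and $1\le j\le\lfloor\log^2k\rfloor+1$, each pair having probability $k^{-0.65}$. If $y$ selects $(r,j)$, it becomes a helper of $r$. It selects some pair with probability at most $k^{-0.045}$, so a failure of $(a)$ at a given vertex is rare.

Fix $r,j,g$. At least $\gamma k^2-k^{1.6}$ members of $\cT(r,g)$ have no end in $R$. We apply Janson's inequality to the event that none of them has all three ends selecting $(r,j)$. Here $\lambda\ge\gamma k^{0.05}/2$ and $\lambda'\le k^3\cdot k^{-3.25}\le1$, so this event is rare. The Local Lemma now gives $(a)$ and $(b)$.

For $(c)$ we treat the levels $i=0,\dots,L-1$ in order. Vertices of level $i$ pick triples with all ends of level $i+1$. They use the first row of a kit if $i$ is even, and the second row if $i$ is odd. Let $v\in X$ have level $i$. The change in $s(v)$ caused by level $i-1$ is known, so each kit of $v$ determines the sum $g$ that the picked triple must have. The vertex $v$ lies on at most one star edge, and $p_{i+1}\ge p_i/2$. By (ii), for each kit there are at least $\gamma_v^2p_ik/20$ disjoint triples with the required sum, with ends of level $i+1$, and with no star edge or banned edge. This gives $v$ at least $12p_ik$ options, each consisting of a kit and a triple.

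Say that options of different vertices conflict if they have the same kit and a common end. By (i) and disjointness, an option conflicts with at most $3\cdot2p_ik$ others. Theorem~\ref{haxell} selects an option for every vertex with no conflicts. Consecutive levels use different rows, so the coloring stays proper. Later picks do not meet level $i$.
\end{proof}

We apply Lemma~\ref{layers} to $G'$ and the coloring $c$, with $X=T$. First we distribute kits from $Z_3$. Each vertex of $M$ gets $J(\beta^3/7)$ kits. Let $v\in T_0$. Every private edge from $v$ to a pair has exactly one {\sf critical} color, which would make the two sums in that pair equal. Among $1/\mu$ disjoint sets of $J_0$ kits, some set contains the critical colors of at most $\mu k$ of these edges. Give this set to $v$, and call those edges {\sf risky}.

A triple at $v\in T$ is admissible if its colors are ordinary, it contains no idle or risky edge, and it does not contain two private edges to the same pair. By Lemma~\ref{initial}$(b)$, the number of admissible triples with a given sum is at least $k^2/750-\mu k^2-o(k^2)\ge10^{-3}k^2$ for $v\in T_0$, and at least $\beta^3k^2/7$ for $v\in M$. So the lemma applies and gives roots and helpers. Each root fixes one of its kits, and will use the third row of that kit.

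For a single $w$ that is not shared, define a set $\Psi(w)$ of possible sums. It contains the present sum $s_0(w)$. If $w$ has an owner $v$, it also contains the sums obtained by recoloring $vw$ with a color from $Z_2$ or from a kit of $v$. Thus $|\Psi(w)|\le\psi$. For $v\in T$, let $B(v)$ consist of
\begin{itemize}
\item the elements of $\Psi(w)$, for all non-shared singles $w$ joined to $v$ by an idle edge;
\item the values equal to $s_0(w)$ for more than $4/\eps$ singles $w$ owned by $v$;
\item the values lying in $\Psi(w)$ for more than $\log k$ singles $w$ owned by $v$.
\end{itemize}
Then $|B(v)|\le\psi\mu k+\eps k/4+\psi k/\log k\le0.6\eps k$.

Next we choose a target $f(v)\in A$ for every $v\in T$. If $v$ is a helper of a root $r$ whose fixed row is $z_1,z_2,z_3$, put
\[
\Phi(v)=\{f(v)\}\cup\{f(v)+z_j-c(rv):j=1,2,3\}.
\]
Otherwise put $\Phi(v)=\{f(v)\}$. We require that
\begin{equation}\label{targets}
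\Phi(v)\cap B(v)=\emptyset\ \ (v\in T),\qquad \Phi(u)\cap\Phi(v)=\emptyset\ \ (uv\in E(G[T])).
\end{equation}
Choose the targets of the helpers greedily. By Lemma~\ref{layers}$(a)$, at most $4(\eps k+4k^{0.96})<k$ values are excluded each time. Every other vertex of $T$ then has at least $k-0.6\eps k-4k^{0.96}\ge(1-\eps)k$ values left, and Theorem~\ref{reed} completes the choice.

At $v\in T$, ban the edges to singles $w$ owned by $v$ with $\Psi(w)\cap\Phi(v)\ne\emptyset$. There are at most $4\log k$ of them. Now recolor in three phases.
\begin{enumerate}
\item At most $16/\eps$ singles $w$ owned by $v$ have $s_0(w)\in\Phi(v)$. Recolor their edges to $v$ with distinct colors from $Z_2$ so that their sums leave $\Phi(v)$. This is possible because each edge has at most four unsuitable colors.
\item Use Lemma~\ref{layers}$(c)$ to make $s(v)=f(v)$ for all $v\in T\setminus R$. The edges changed in the first phase are banned at their only end in $T$, so they are not picked.
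\item For each root $r$, use Lemma~\ref{layers}$(b)$ to find an admissible triple in its star, with no banned edge, whose recoloring with the fixed row of $r$ makes $s(r)=f(r)$. Recolor it.
\end{enumerate}

The coloring is still proper, and $s(v)\in\Phi(v)$ for all $v\in T$. By (\ref{targets}), adjacent vertices of $T$ have different sums. No idle edge has been changed in this step, and at most one edge has been changed at each non-shared unit.

The two sums in a non-shared pair still differ, since no edge has received its critical color. A non-shared single $w$ has $s(w)\in\Psi(w)$. Its sum differs from that of its owner by the bans and the first phase, and from those of its other neighbors in $T$ by (\ref{targets}).

\subsection{Third Step}

We now reattach the shared edges, after permuting their colors at each vertex of $Y$. The following lemma provides the permutations. In it, $\delta=10^{-4}$.

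\begin{lemma}\label{perm}
Let $1\le d\le\delta m$. Let a finite set $E$ be partitioned into {\sf blocks} of size at least $m$, and also into {\sf cells} of size between $2$ and $d$, so that a cell meets each block at most once. Each block $B$ has a set $C_B\subseteq A$ of $|B|$ colors. Each $e\in E$ has a sign and a set $X_e$ of at most $d$ excluded colors, and no color is excluded at more than $\delta|B|$ elements of a block $B$. Each cell has at most $d$ forbidden values in $A$.

Then there are bijections $B\to C_B$ such that no element gets an excluded color, the colors within each cell are distinct, and the signed sum of the colors in each cell is not forbidden.
\end{lemma}

\begin{proof}
Write $n(e)$ for the size of the block containing $e$. To {\sf shake} $e$ is to choose a uniformly random {\sf partner} in its block, possibly $e$ itself, and exchange their colors. Begin with independent uniform bijections and a stack containing all of $E$ in a fixed order. Repeatedly remove the top element $e$. Let $a$ be its color, and perform the first of the following {\sf moves} that applies, if there is one.
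\begin{enumerate}
\item If $a\in X_e$, shake $e$.
\item If another element $f$ of the cell of $e$ has color $a$, or if the cell is $\{e,f\}$ and its signed sum is forbidden, shake $e$ and the first such $f$.
\item If the cell has at least three elements and its signed sum is forbidden, shake $e$ and the first two other elements $f_1,f_2$ of the cell.
\end{enumerate}
After a move, put the shaken elements and their partners on the stack, once each and in an order fixed by their roles, and delete any older entries for them. Every violated condition involves an element on the stack. So it suffices to show that, with positive probability, only finitely many moves occur.

A move has two {\sf slots} for each shaken element, one for that element and one for its partner. A later move is the {\sf child} in a slot if it is triggered by the stack entry made for that slot. The first $N$ moves form a forest whose roots correspond to initial stack entries, and they occur in depth-first order.

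Label each move with $(e,a)$ and its type. For type 2, add $f$ and its color $b$; given $(e,a)$, there are at most $2d$ possibilities for $(f,b)$. Since older entries are deleted, a child's element still has the color it had just after the parent move. In particular, the child in the partner slot of $e$ has color $a$. Likewise, in type 2, the child in the partner slot of $f$ has color $b$.

We give each node of a labeled forest a weight. Fix the assignment of colors just after the move. The assignment just before it is determined by the partners. We count the choices of partners that are consistent with the labels of the node and its children, and divide by the total number of choices. The weight is an upper bound for this ratio.

The partner of $e$ is the element that now has color $a$, and in type 2 the partner of $f$ is determined in the same way. So type 1 gets weight $1/n(e)$, and type 2 gets weight $1/(n(e)m)$. In type 3 the old signed sum was forbidden. Hence the partner of either of $f_1,f_2$ leaves at most $d$ possibilities for the old color of the other, and so for the other's partner. A child in the partner slot of $f_i$ identifies that partner. We therefore give type 3 the weight
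\[
\frac{\delta}{n(e)},\qquad\frac{\delta}{n(e)n(f_i)},\qquad\text{or}\qquad\frac1{n(e)n(f_1)n(f_2)},
\]
according as neither of these two partner slots, only that of $f_i$, or both have a child.

Fix a labeled forest with $N$ nodes, and let $\Omega$ be the set of all assignments. By induction on $t$, the probability that the first $t$ moves are consistent with the forest and lead to a given assignment is at most $|\Omega|^{-1}$ times the product of the first $t$ weights. So the forest occurs with probability at most the product of its weights.

Double every weight. Let $W(e,a)$ be the sum, over possible labeled trees with root label $(e,a)$, of the product of the doubled weights. We show by induction on a bound for the height of the trees that
\begin{equation}\label{trees}
n(e)W(e,a)\le4\cdot{\bf1}[a\in X_e]+\tfrac1{40}.
\end{equation}
This bound implies that $\sum_{a\in C_B}W(e,a)$ and $\sum_{e\in B}W(e,a)$ are at most $\sigma=1/30$, where $B$ is the relevant block. So a slot whose element or color is known contributes a factor at most $1+\sigma$, and a child in the partner slot of $f_i$ contributes at most $n(f_i)\sigma$. Summing over the three types,
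\[
n(e)W(e,a)\le2(1+\sigma)^2\,{\bf1}[a\in X_e]+2(1+\sigma)^4\big(2\delta+\delta+2\delta\sigma+\sigma^2\big),
\]
which gives (\ref{trees}). Therefore at least $N$ moves occur with probability at most $2^{-N}(1+\sigma)^{|E|}$, and this tends to zero.
\end{proof}

Let $E$ be the set of shared edges, with one cell for each shared unit. A vertex $v\in Y$ has at most two edges to any unit. So its shared edges can be split into two blocks, each of size at least $m_v/3$ and with at most one edge to any unit. Let $C_B$ be the set of colors now on the block $B$. For a shared edge $vw$ with $v\in Y$, exclude the colors of the idle edges at $w$.

For a shared single $w$, use positive signs, and forbid the values that would make $s(w)$ equal to the sum of a neighbor in $T$. For a shared pair, use opposite signs at its two vertices, and forbid the one value that would make their sums equal. By Lemma~\ref{initial}$(c)$, Lemma~\ref{perm} applies with $m=\mu k/3$ and $d=2\beta k$. Permute the colors accordingly and reattach the shared edges.

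We now have a proper coloring of all edges of $G$ except those inside pairs and large components. The sums on $T$ have not changed. Adjacent vertices have different sums if both lie in $T$, if one lies in $T$ and the other is a single, or if they form a pair.

\subsection{Fourth Step}

A clique of $\cK$ may have only a constant number of sums to spare, so we cannot reserve separate values for its helpers. Instead, each root will pass its correction on to the next root. Only the last root uses spare sums.

\begin{lemma}\label{clique}
Let $K\in\cK$. Let $c$ be a proper partial edge coloring of $G$ in which all edges inside $K$ are colored and no color of $Z_4$ appears at a vertex of $K$. Then the edges inside $K$ can be recolored so that the coloring stays proper and the sum of every vertex of $K$ differs from the sums of all its neighbors in $G$.
\end{lemma}

\begin{proof}
A set $S\subseteq A$ with $|S|\ge0.8k$ contains at least $|S|(2|S|-k)$ ordered triples with any given sum. Hence
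\begin{equation}\label{dense}
\text{$S$ has at least $k^2/20$ three-element subsets with any given sum.}
\end{equation}
So Lemma~\ref{layers} applies to $G[K]$ with $X=K$, all triples admissible and $\gamma_v=10^{-3}$. Let $r_1,\dots,r_n$ be the roots. Divide $Z_4$ into $J_0$ kits, nine colors $\zeta_{jl}$ $(1\le j,l\le3)$, and $19$ further colors. Let $z_1,z_2,z_3$ be the third row of the first kit.

A value is {\sf allowed} at $v\in K$ if it is not the sum of a neighbor of $v$ outside $K$. It is {\sf common} if it is allowed at nine tenths or more of the vertices of $K$. A vertex of $K$ has at most $0.01k$ outside neighbors, so at least $0.9k$ values are common. Fix nine distinct common values $x_{jl}$.

Mark all roots and helpers as {\sf used}. We build a gadget for each helper $y$ and each $j\in\{1,2,3\}$. Every gadget marks at most $15$ more vertices, so by Lemma~\ref{layers}$(a)$ only $O(k^{0.96})$ vertices are ever used. Every edge that we alter will have both ends used. Thus, at any time, each vertex of $K$ has at least $0.98k$ edges to unused vertices of $K$, all with their original colors.

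Let $r_i$ be the root of $y$, and put $h=z_j-c(r_iy)$. First we choose distinct unused vertices $y_1,y_2,y_3\in K$ and elements $h_1,h_2,h_3$ with sum $h$.
\begin{itemize}
\item If $i<n$, use (\ref{dense}) to choose the $y_l$ so that the elements $h_l=\zeta_{jl}-c(r_{i+1}y_l)$ have sum $h$.
\item If $i=n$, use (\ref{dense}) to choose distinct common values $t_1,t_2,t_3$ so that the elements $h_l=t_l-x_{jl}$ have sum $h$. Take them different from the nine fixed values and from all values chosen for earlier gadgets. Choose $y_l$ so that both $t_l$ and $x_{jl}$ are allowed at $y_l$, and set $f(y_l)=t_l$.
\end{itemize}
Mark $y_1,y_2,y_3$. Then, for $l=1,2,3$ in turn, choose a color $a_l$ such that both $a_l$ and $a_l-h_l$ appear, at $y$ and also at $y_l$, on edges to unused vertices of $K$. Each of these four requirements excludes at most $0.02k$ colors. Uncolor these at most four edges, mark their other ends, and give $yy_l$ the color $a_l$. From now on the edge $yy_l$ can take either of the colors $a_l$ and $a_l-h_l$, independently of the other such edges.

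To {\sf activate} the gadget is to recolor $r_iy$ with $z_j$, each $yy_l$ with $a_l-h_l$, and, if $i<n$, each $r_{i+1}y_l$ with $\zeta_{jl}$. If $i<n$, this adds $h$ to $s(r_i)$ and $s(r_{i+1})$ and changes no other sum. If $i=n$, it adds $h$ to $s(r_n)$, subtracts $h_l$ from $s(y_l)$, and changes no other sum.

When all gadgets are built, the edges that we uncolored form a graph of maximum degree at most $18$. Color it with the $19$ further colors, by Theorem~\ref{vizing}. Extend $f$ greedily to an injective map on $K$ whose values are allowed and differ from the nine $x_{jl}$. At most $\Delta+9<k$ values are excluded each time.

At every vertex of $K\setminus R$, ban the altered edges and the edges $r_{i+1}y_l$ of the gadgets. This bans at most $27$ edges at each such vertex. Use Lemma~\ref{layers}$(c)$, with the $J_0$ kits, to make $s(v)=f(v)$ on $K\setminus R$.

Finally, take $i=1,\dots,n$ in order. By Lemma~\ref{layers}$(b)$, the star at $r_i$ has three edges whose recoloring with $z_1,z_2,z_3$ would make $s(r_i)=f(r_i)$. Activate the three corresponding gadgets, one for each $j$. The coloring stays proper, since a vertex receives each $z_j$ and each $\zeta_{jl}$ at most once. In the end $s=f$ on $K$, except at nine vertices whose sums are the nine values $x_{jl}$. All sums on $K$ are therefore distinct and allowed.
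\end{proof}

Apply Lemma~\ref{clique} to the cliques of $\cK$ one at a time. They are disjoint, so each can use $Z_4$, and recoloring one clique changes no sum outside it. Afterwards the only edges whose ends may have equal sums are those that meet a large component and those that join a pair to the rest of the graph.

\subsection{Fifth Step}

It remains to color the edges inside pairs and large components. Their ends have degree less than $k/5$, which leaves room for a greedy argument of the kind used in~\cite{CP}. The color of the edge inside a pair contributes equally to its two sums, so these remain different.

Let $uv$ be any other edge meeting a pair or a large component. At least one uncolored edge shares exactly one end with $uv$, because a large component is connected and has at least three vertices. The color of each such edge enters $s(u)-s(v)$ with coefficient $\pm1$. When the last of them is colored, exactly one color would make $s(u)=s(v)$, and we exclude it.

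Color the uncolored edges in any order under this rule. Each of them is adjacent to fewer than $2k/5$ edges, and each adjacent edge excludes at most two colors, one for properness and one for the sums. So fewer than $4k/5$ colors are excluded, and a color is always available. No sum outside the pairs and large components changes. The result is a twin coloring of $G$ over $A$, which proves Theorem~\ref{main}.\qed

\end{document}
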